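\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\scshape}{\thesection .}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\O{\mathscr{O}}
\renewcommand\P{\mathbf{P}}
\newcommand\D{\mathscr{D}}
\newcommand\LL{\mathscr{L}}
\newcommand\NN{\mathscr{N}}
\newcommand\lto{\longrightarrow}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ev}{ev}

\title{An effective bound for the syzygies of symmetric products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

By a theorem of Green, a line bundle of degree at least $2g+1+p$ on a curve of genus $g$ has linear syzygies for $p$ steps. We prove a theorem of this kind for all symmetric products of the curve: on the $n$-th one, degree $(p+2)g+n$ suffices. Under the same bound, and for $n\le g$, the syzygies of the canonical bundle of the symmetric product detect the gonality.

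\bigskip
Throughout, $C$ is a smooth complex projective curve of genus $g\ge1$ with canonical bundle $K$, and $L$ is a line bundle of degree $d$ on $C$. We fix integers $n,p\ge1$. A line bundle $B$ on $C$ defines a vector bundle $E_B$ on the symmetric product $C_n$, with fiber $H^0(B|_\xi)$ at a divisor $\xi$. We put
\[
N_B=\det E_B .
\]
The canonical bundle of $C_n$ is $N_K$. For large $d$, the bundle $N_L$ gives the Pl\"ucker embedding of $C_n$ as the variety of $n$-secant $(n-1)$-planes of $C\subset\P H^0(L)$.

For line bundles $F$ and $N$ on a variety $X$, the Koszul group $K_{j,q}(X,F;N)$ is the cohomology of
\begin{multline*}
\wedge^{j+1}H^0(N)\otimes H^0(F\otimes N^{q-1})\lto\wedge^jH^0(N)\otimes H^0(F\otimes N^q)\\
\lto\wedge^{j-1}H^0(N)\otimes H^0(F\otimes N^{q+1}).
\end{multline*}
An ample $N$ has property $(N_p)$ if $K_{j,q}(X,\O_X;N)=0$ for $j\le p$ and $q\ge2$. The embedding by $N$ is then projectively normal, and its ideal is generated by quadrics whose syzygies are linear for $p-1$ further steps.

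A conjecture going back to Mukai predicts $(N_p)$ for line bundles numerically equivalent to $K_X+mA$, with $A$ ample and $m\ge\dim X+2+p$ (see \cite[Conjecture 1]{NW}). Counterexamples to the general statement have recently appeared \cite{Mu}. On $C_n$, take for $A$ the ample divisor of all $\xi$ containing a given point. Then $N_L\equiv K_{C_n}+(d-2g+2)A$, and the prediction becomes
\begin{equation}\label{conj}
N_L\text{ has property }(N_p)\text{ if }d\ge 2g+n+p .
\end{equation}
For $n=1$ this is Green's theorem on curves \cite{Gr1}. Its analogue in genus $0$ is his theorem on Veronese embeddings \cite{Gr2}. The bound in (\ref{conj}) cannot be lowered (see \ref{sharp}).

Sheridan formulated a shifting conjecture for the syzygies of $N_L$ and related it to Mukai's \cite[ch.\ 9]{Sh1}. He also obtained results on projective normality for $n=2$ \cite{Sh2}. For arbitrary $n$ and $p$ one has the theorems on adjoint bundles of Ein and Lazarsfeld \cite{EL93} and of Bangere and Lacini \cite{BL}. They require
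\[
d\ge 2g-2+(n+1+p)\deg P ,
\]
where $P$ is a very ample line bundle on $C$, resp.\ an ample basepointfree one of which $L\otimes K^{-1}$ is a power. The coefficient of $n$ in these bounds is at least $\gon(C)$. For the other natural polarization of $C_n$, the descent of $L^{\boxtimes n}$, Niu and Wei \cite{NW} have proved $(N_p)$ when $n\ge2$ and $d\ge(n+1)g+p$.

Our first result has the conjectured coefficient $1$.

\begin{theorem}\label{thmA}
If $d\ge(p+2)g+n$\textup{,} then $N_L$ has property $(N_p)$ on $C_n$.
\end{theorem}

This proves (\ref{conj}) for elliptic curves. For $g\ge2$ it falls short of (\ref{conj}) by $p(g-1)$, and we do not know how to remove this term. The error is independent of $n$, however, and we are not aware of an earlier bound with this property. (If $p$ is large compared to $n$, the adjoint bounds above can be smaller than ours.)

Theorem \ref{thmA} is the case $B=L$ of a statement with coefficients. As usual, $B$ is $j$-very ample if $H^0(B)\to H^0(B|_\xi)$ is onto for all effective $\xi$ of degree $j+1$.

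\begin{theorem}\label{thmB}
Let $B$ be nonspecial and $(n+p-1)$-very ample. If $d\ge(p+2)g+n$\textup{,} then $K_{j,q}(C_n,N_B;N_L)=0$ for all $j\le p$ and $q\ge1$.
\end{theorem}

For $B=K$ we obtain a necessary and sufficient condition.

\begin{theorem}\label{thmC}
Let $g\ge2$ and $n\le g$. If $d\ge(p+2)g+n$\textup{,} then
\[
K_{p,1}(C_n,K_{C_n};N_L)=0\iff\gon(C)>n+p .
\]
\end{theorem}

For $n=1$ this equivalence is the dual form of the gonality conjecture. It was proved for $d\gg0$ by Ein and Lazarsfeld \cite{EL15}, for $d\ge4g-3$ by Rathmann \cite{Ra}, and with the sharp bound by Niu and Park \cite{NP}. In higher dimension, Ein, Lazarsfeld and Yang \cite{ELY} and Agostini \cite{Ag} have related the vanishing of $K_{p,1}$ to higher order very ampleness of the coefficient bundle. Their results are asymptotic in the polarization.

\bigskip
The proofs run as follows. The kernel bundle of $N_L$ has a resolution by symmetric powers of the bundle $U$ on $C_n$ with fibers $H^0(L(-\xi))$. An incidence correspondence turns the cohomology of $U^{\otimes l}\otimes N_B$ into the cohomology of an $n$-th exterior power of a kernel bundle on the cartesian product $C^l$. As in \cite[Thm.\ 3.1]{Ra}, each step up the resolution provides one more cohomological degree, which we use to fix one of the points. Thus at most $p+1$ points move, however large $n$ is. Serre duality and a second incidence correspondence then reduce the problem to line bundles on $C^k$ with $k\le p+1$.

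Section 2 collects the facts on symmetric products that we need. Theorems \ref{thmA} and \ref{thmB} are proved in section 3. Section 4 treats the canonical bundle, where $H^1(K)$ causes additional terms.

\section{Background on symmetric products}

When the size $m$ of the symmetric product varies, we write $E_{m,B}$ and $N_{m,B}$; the space $C_0$ is a point. Let $\rho\colon C^m\to C_m$ be the quotient map, and let $\Delta=\sum_{i<j}\Delta_{i,j}$ be the sum of the diagonals of $C^m$. The following facts are standard (see e.g.\ \cite[\S3]{ENP}).

The bundle $N_{m,B}$ is the alternating part of $\rho_*(B^{\boxtimes m})$, and $\rho^*N_{m,B}=B^{\boxtimes m}(-\Delta)$. By the K\"unneth formula,
\begin{equation}\label{coh}
H^i(C_m,N_{m,B})=\wedge^{m-i}H^0(B)\otimes S^iH^1(B).
\end{equation}
For $z\in C$, the divisor $X_z=\{\xi\mid z\in\xi\}$ is ample, and $N_{m,B(z)}=N_{m,B}(X_z)$.

Suppose that $B$ is $(l-1)$-very ample. We denote by $M_{l,B}\subset H^0(B)\otimes\O_{C^l}$ the vector bundle on the \emph{cartesian} product with fibers $H^0(B(-x_1-\dotsb-x_l))$. The quotient is $\rho^*E_{l,B}$, so
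\begin{equation}\label{det}
(\det M_{l,B})^{-1}=B^{\boxtimes l}(-\Delta).
\end{equation}
Let $l=k+h$ and $Z=z_1+\dotsb+z_h$. Then $B(-Z)$ is $(k-1)$-very ample, $h^1(B(-Z))=h^1(B)$, and
\begin{equation}\label{res}
M_{l,B}|_{C^k\times\{(z_1,\dotsc,z_h)\}}=M_{k,B(-Z)} .
\end{equation}

On $C^l\times C_m$ we have the incidence divisor $\D=\sum_j\{(x,\xi)\mid x_j\in\xi\}$ and the projection $pr$ to $C^l$.

\begin{lemma}[cf.\ {\cite[Lemma 2.4]{NP}}]\label{push}
If $B$ is $(l-1)$-very ample\textup{,} then
\[
R^ipr_*\big((\O\boxtimes N_{m,B})(-\D)\big)=\wedge^{m-i}M_{l,B}\otimes S^iH^1(B).
\]
\end{lemma}
\begin{proof}
For $m=1$ the two direct images are the vector bundles $M_{l,B}$ and $H^1(B)\otimes\O$. In general the sheaf in question is the alternating part of the direct image under $\mathrm{id}\times\rho$ of the $m$-fold external power, relative to $C^l$, of the sheaf for $m=1$. Now apply the relative K\"unneth formula.
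\end{proof}

From now on we assume
\begin{equation}\label{hyp}
d\ge(p+2)g+n,\qquad\text{i.e.,}\qquad d-g-n-p\ \ge\ e:=(p+1)(g-1)+1 .
\end{equation}
Then $d\ge2g+n+p$. Hence $L$ is nonspecial and $(n+p-1)$-very ample, and $L(-\xi)$ is nonspecial for all $\xi\in C_n$. We put
\[
V=H^0(L),\qquad N=N_{n,L},\qquad W=H^0(N)=\wedge^nV,
\]
and define vector bundles on $C_n$ by
\[
U=\Ker(V\otimes\O\to E_L),\qquad M=\Ker(W\otimes\O\to N).
\]
Both maps are surjective, and the second is the $n$-th exterior power of the first. For the same reason $N_{L(-z)}$ is globally generated, so $N$ is ample.

The sequence $0\to\wedge^{j+1}M\to\wedge^{j+1}W\otimes\O\to\wedge^jM\otimes N\to0$ gives the usual formula
\begin{equation}\label{kos}
K_{j,q}(C_n,F;N)=\Ker\big(H^1(\wedge^{j+1}M\otimes F\otimes N^{q-1})\to\wedge^{j+1}W\otimes H^1(F\otimes N^{q-1})\big).
\end{equation}

Like any subbundle of $V\otimes\O$, the bundle $U$ gives rise to an exact Koszul complex
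\begin{equation}\label{EN}
0\to S^nU\to V\otimes S^{n-1}U\to\dotsb\to\wedge^{n-1}V\otimes U\to\wedge^nV\otimes\O\to\wedge^n\big((V\otimes\O)/U\big)\to0 .
\end{equation}
After dropping the last two terms, this is a resolution of $M$ by vector bundles. Its $m$-th tensor power resolves $M^{\otimes m}$. Since we are in characteristic $0$, we obtain:

\begin{lemma}\label{resol}
For $m\ge1$ the bundle $M^{\otimes m}$ has a finite resolution $\dotsb\to G_1\to G_0\to M^{\otimes m}\to0$ in which $G_h$ is a direct sum of bundles
\[
S^{i_1}U\otimes\dotsb\otimes S^{i_m}U,\qquad i_1+\dotsb+i_m=m+h .
\]
Each of these is a direct summand of $U^{\otimes(m+h)}$.\qed
\end{lemma}

\section{Vanishing theorems}

We begin with the line bundles to which everything will be reduced. The number $e$ is the one in (\ref{hyp}).

\begin{lemma}\label{diag}
If $1\le k\le p+1$ and $\deg A\ge e$\textup{,} then $H^i(C^k,A^{\boxtimes k}(\Delta))=0$ for $i>0$.
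\end{lemma}
\begin{proof}
Put $\varphi(w)=we-w(w-1)(g-1)$. Then
\[
\varphi(w+w')=\varphi(w)+\varphi(w')-ww'(2g-2),
\]
and for $1\le w\le p+1$ we have, because $p\ge1$,
\[
\varphi(w)=w(p+2-w)(g-1)+w\ \ge\ (p+1)(g-1)+1\ \ge\ 2g-1 .
\]

We prove a more general statement. Let $w_1,\dotsc,w_s$ be positive integers with sum at most $p+1$. Let $\deg A_i\ge\varphi(w_i)$ and $0\le m_{ij}\le w_iw_j$. We claim that
\[
F=(A_1\boxtimes\dotsb\boxtimes A_s)\Big(\sum_{i<j}m_{ij}\Delta_{i,j}\Big)
\]
has no higher cohomology on $C^s$. The lemma is the case $w_i=m_{ij}=1$. We use induction on $s$ and, for fixed $s$, on $\sum m_{ij}$.

{\bf Case 1.} All $m_{ij}$ are zero. Every $A_i$ has degree at least $2g-1$, and the claim follows from the K\"unneth formula.

{\bf Case 2.} Some $m_{ij}$, say $m_{12}$, is positive. Consider
\[
0\lto F(-\Delta_{1,2})\lto F\lto F|_{\Delta_{1,2}}\lto0 .
\]
The induction hypothesis covers the left-hand term. The right-hand term is a line bundle of the same shape on $\Delta_{1,2}\cong C^{s-1}$. Its first factor is $A_1\otimes A_2\otimes K^{-m_{12}}$, of degree at least $\varphi(w_1+w_2)$. The diagonal joining this factor to the $j$-th one has multiplicity $m_{1j}+m_{2j}\le(w_1+w_2)w_j$. So the induction hypothesis applies with the weights $w_1+w_2,w_3,\dotsc,w_s$.
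\end{proof}

For a line bundle $B$ and integers $1\le k\le p+1$ and $c\ge0$, we define line bundles
\[
G=(K\otimes B\otimes L^{-1})^{\boxtimes k}(-\Delta)\ \text{ on }C^k,\qquad
\LL_c=(G\boxtimes N_{c,B})(-\D)\ \text{ on }C^k\times C_c .
\]

\begin{corollary}\label{low}
If $d-\deg B+c\ge e$\textup{,} then $H^t(C^k\times C_c,\LL_c)=0$ for $t<k$.
\end{corollary}
\begin{proof}
The restriction of $\LL_c$ to the fiber over $T\in C_c$ is the Serre dual of $A^{\boxtimes k}(\Delta)$, where $A=L\otimes B^{-1}(T)$ has degree at least $e$. By \ref{diag} it has no cohomology in degrees $t<k$. Hence the direct images of $\LL_c$ on $C_c$ vanish in these degrees, and the Leray spectral sequence gives the result.
\end{proof}

\begin{proposition}\label{wedge}
Let $1\le k\le p+1$\textup{,} and let $B$ be nonspecial and $(k-1)$-very ample. Then
\[
H^i(C^k,\wedge^nM_{k,B}\otimes L^{\boxtimes k})=0\qquad\text{for }i>0 .
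\]
\end{proposition}
\begin{proof}
Put $c=h^0(B)-k-n$. If $c<0$, the bundle is zero. Otherwise $\wedge^nM_{k,B}^\vee=\wedge^cM_{k,B}\otimes(\det M_{k,B})^{-1}$, so (\ref{det}) and Serre duality give
\begin{equation}\label{dual}
H^i(C^k,\wedge^nM_{k,B}\otimes L^{\boxtimes k})^\vee=H^{k-i}(C^k,\wedge^cM_{k,B}\otimes G).
\end{equation}
By Riemann--Roch and (\ref{hyp}),
\begin{equation}\label{count}
d-\deg B+c=d-g+1-k-n+h^1(B)\ \ge\ e+h^1(B).
\end{equation}
So far we have not used that $B$ is nonspecial. This assumption and \ref{push} identify the right-hand side of (\ref{dual}) with $H^{k-i}(\LL_c)$, which is zero by \ref{low}.
\end{proof}

\begin{theorem}\label{main}
Let $B$ be nonspecial and $(n+p-1)$-very ample. Then for all $l\ge0$
\[
H^i(C_n,U^{\otimes l}\otimes N_B)=0\qquad\text{for }i\ge\max(1,l-p).
\]
\end{theorem}
\begin{proof}
The case $l=0$ is contained in (\ref{coh}). For $l>n+p$ we have $i>\dim C_n$. We may therefore assume $1\le l\le n+p$, so that $B$ is $(l-1)$-very ample.

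{\bf Step 1.} Consider $(L^{\boxtimes l}\boxtimes N_B)(-\D)$ on $C^l\times C_n$. On the fiber over $\xi\in C_n$ it is $L(-\xi)^{\boxtimes l}$, which has no higher cohomology. Its direct image on $C_n$ is $U^{\otimes l}\otimes N_B$. Its direct images on $C^l$ are given by \ref{push}. Comparing the two, we find
\[
H^i(C_n,U^{\otimes l}\otimes N_B)=H^i(C^l,\wedge^nM_{l,B}\otimes L^{\boxtimes l}).
\]

{\bf Step 2.} Put $k=\min(l,p+1)$ and $h=l-k$, and project $C^l$ onto the last $h$ factors. By (\ref{res}), our bundle restricts on the fibers to bundles of the form $\wedge^nM_{k,B(-Z)}\otimes L^{\boxtimes k}$. These have no higher cohomology, by \ref{wedge} applied to $B(-Z)$. Thus the higher direct images on $C^h$ are zero, and the cohomology on $C^l$ vanishes in degrees $i\ge h+1=\max(1,l-p)$.
\end{proof}

\begin{corollary}\label{tensor}
Under the assumptions of \textup{\ref{main},} we have for all $m,t\ge0$
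\[
H^i(C_n,M^{\otimes m}\otimes N_B\otimes N^t)=0\qquad\text{for }i\ge\max(1,m-p).
\]
\end{corollary}
\begin{proof}
Let $t=0$. The case $m=0$ is (\ref{coh}). For $m\ge1$, Theorem \ref{main} gives $H^{i+h}(G_h\otimes N_B)=0$ for all terms $G_h$ of the resolution \ref{resol}, and the assertion follows. The step from $t$ to $t+1$ comes from the sequence
\[
0\lto M^{\otimes(m+1)}\lto W\otimes M^{\otimes m}\lto M^{\otimes m}\otimes N\lto0
\]
tensored with $N_B\otimes N^t$, because $i+1\ge\max(1,m+1-p)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
The bundle $\wedge^{j+1}M$ is a direct summand of $M^{\otimes(j+1)}$. Hence \ref{thmB} follows from (\ref{kos}) and \ref{tensor}. The line bundle $B=L$ satisfies its assumptions, and $K_{j,q}(C_n,\O;N)=K_{j,q-1}(C_n,N;N)$. This gives \ref{thmA}.
\end{proof}

\begin{remark}\label{sharp}
On every curve there is a line bundle $L'$ of degree $2g+n+p-1$ for which $N_{L'}$ fails $(N_p)$. Take $L'=K(\xi+x_0+\dotsb+x_{p+1})$, where $\deg\xi=n-1$ and all points are distinct. The $p+2$ points $\xi+x_i$ of $C_n$ span a $p$-plane $\Lambda$ in the Pl\"ucker embedding. The points of $\Lambda$ correspond to $(n-1)$-planes containing the span of $\xi$. As $L'$ is $n$-very ample, $\Lambda\cap C_n$ is supported on the curve $\xi+C$. This curve spans a $\P^{g+p}$, so the intersection is finite. But under $(N_p)$, a finite intersection with a $p$-plane has length at most $p+1$ \cite[Thm.\ 1.1]{EGHP}.

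The least degree from which on $(N_p)$ holds for all line bundles therefore lies between $2g+n+p$ and $2g+n+p+p(g-1)$. The last summand enters our proof only through Lemma \ref{diag}.
\end{remark}

\section{Syzygies of the canonical bundle}

If $B$ is special, the higher direct images in \ref{push} no longer vanish. For $h^1(B)=1$ we cancel them against the direct images from the next smaller symmetric product.

Let $B$ be $(l-1)$-very ample with $h^1(B)=1$, and fix an isomorphism $H^1(B)\cong\mathbf C$. For a line bundle $F$ on $C^l$ put
\[
\NN_m=(F\boxtimes N_{m,B})(-\D)\quad\text{on }C^l\times C_m .
\]
Let $m\ge1$, and let $\sigma\colon C_{m-1}\times C\to C_m$ be the addition map. Then $\sigma^*N_{m,B}$ is the subsheaf of $N_{m-1,B}\boxtimes B$ of sections vanishing on the ramification divisor $\{(\xi,x)\mid x\in\xi\}$. Consequently $(\mathrm{id}\times\sigma)^*\NN_m\subset\NN_{m-1}\boxtimes B$. Pulling back and taking the K\"unneth component of $H^1(B)$ defines
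\[
\tau^i\colon H^i(\NN_m)\lto H^{i-1}(\NN_{m-1}).
\]

\begin{lemma}\label{trace}
There is a long exact sequence
\[
\dotsb\to H^i(\wedge^mM_{l,B}\otimes F)\to H^i(\NN_m)\xrightarrow{\tau^i}H^{i-1}(\NN_{m-1})\to H^{i+1}(\wedge^mM_{l,B}\otimes F)\to\dotsb
\]
\end{lemma}
\begin{proof}
The maps $\tau^i$ come from a morphism $Rpr_*\NN_m\to Rpr_*\NN_{m-1}[-1]$ in the derived category of $C^l$, defined in the same way. On the cohomology sheaves, as described in \ref{push}, it projects the last factor of an alternating tensor to $H^1(B)$. In degree $i\ge1$ it is therefore, up to a nonzero scalar, the identity of $F\otimes\wedge^{m-i}M_{l,B}$ tensored with the comultiplication
\[
S^iH^1(B)\lto S^{i-1}H^1(B)\otimes H^1(B).
\]
This is bijective since $h^1(B)=1$. In degree $0$ the source is $\wedge^mM_{l,B}\otimes F$ and the target is zero. We obtain a distinguished triangle
\[
\wedge^mM_{l,B}\otimes F\lto Rpr_*\NN_m\lto Rpr_*\NN_{m-1}[-1],
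\]
and take its cohomology.
\end{proof}

\begin{proposition}\label{special}
Let $B$ be $(l-1)$-very ample with $h^1(B)=1$\textup{,} where $l\ge1$. Then
\[
H^i(C^l,\wedge^nM_{l,B}\otimes L^{\boxtimes l})=0\qquad\text{for }i\ge\max(1,l-p).
\]
\end{proposition}
\begin{proof}
Step 2 in the proof of \ref{main} reduces this to the case $l=k\le p+1$. With the notation of \ref{wedge}, we may assume $c\ge0$. By (\ref{dual}) we have to show $H^t(\wedge^cM_{k,B}\otimes G)=0$ for $t<k$. For $c=0$ this is \ref{low}. For $c\ge1$, Lemma \ref{trace} with $F=G$ gives an exact sequence
\[
H^{t-2}(\LL_{c-1})\lto H^t(\wedge^cM_{k,B}\otimes G)\lto H^t(\LL_c).
\]
By (\ref{count}) we have $d-\deg B+c-1\ge e$, so both outer groups vanish by \ref{low}.
\end{proof}

The next two propositions prove Theorem \ref{thmC}. We write $\omega=N_{n,K}$ and $\omega'=N_{n-1,K}$ for the canonical bundles of $C_n$ and $C_{n-1}$.

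\begin{proposition}\label{van}
If $\gon(C)>n+p$\textup{,} then $K_{p,1}(C_n,\omega;N)=0$.
\end{proposition}
\begin{proof}
By Riemann--Roch, $K$ is $(n+p-1)$-very ample. Since $\gon(C)\le(g+3)/2$, we also have
\begin{equation}\label{small}
2(n+p)\le g+1 .
\end{equation}

{\bf Step 1.} Let $\pi\colon C_{n-1}\times C\to C_{n-1}$ be the projection. By a \emph{pair} we mean vector bundles $Q$ on $C_n$ and $Q'$ on $C_{n-1}$ together with a map $\sigma^*Q\to\pi^*Q'$. Pull-back of forms by $\sigma$, followed by integration along $\pi$, gives maps
\[
\tau^i\colon H^i(C_n,Q\otimes\omega)\lto H^{i-1}(C_{n-1},Q'\otimes\omega').
\]
Up to sign, they commute with the long exact sequences of a short exact sequence of pairs. We call a pair \emph{$j$-good} if $\tau^i$ is injective for $i\ge j$ and surjective for $i\ge j-1$.

Let $U'\subset V\otimes\O$ be the bundle on $C_{n-1}$ with fibers $H^0(L(-\xi))$. Then $\sigma^*U\subset\pi^*U'$. We claim:
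\begin{equation}\label{good}
\text{the pair }(U^{\otimes l},U'^{\otimes l})\text{ is }(l-p)\text{-good for all }l\ge p+1 .
\end{equation}
For $l\ge n+p+2$ all groups involved vanish for reasons of dimension.

For $l\le n+p$ we apply \ref{trace} with $B=K$, $F=L^{\boxtimes l}$ and $m=n$. As in Step 1 of \ref{main}, the cohomology of $\NN_n$ is that of $U^{\otimes l}\otimes\omega$, and the cohomology of $\NN_{n-1}$ is that of $U'^{\otimes l}\otimes\omega'$. The two inclusions $\sigma^*\omega\subset\omega'\boxtimes K$ that we have used vanish on the same divisor, so the two definitions of $\tau^i$ agree up to a scalar. Now (\ref{good}) follows from \ref{special}.

{\bf Step 2.} Let $l=n+p+1$. Here only the surjectivity of $\tau^n$ has to be checked. Its Serre dual is the trace map
\[
H^0\big(C_{n-1},(U'^\vee)^{\otimes l}\big)\lto H^0\big(C_n,(U^\vee)^{\otimes l}\big).
\]
It sends $\psi$ to the section whose value at a reduced divisor $D$ is the restriction of $\sum_{x\in D}\psi(D-x)$ to $H^0(L(-D))^{\otimes l}$. Suppose that $\psi$ lies in the kernel.

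Take a set $\Theta$ of $2n-1$ distinct points of $C$, and restrict the forms $\psi(\xi)$, for $\xi\subset\Theta$, to $H^0(L(-\Theta))^{\otimes l}$. The inclusion matrix between the $(n-1)$-subsets and the $n$-subsets of a set with $2n-1$ elements is invertible \cite{Go}. Hence all these restrictions are zero. Thus, for reduced $\xi$, the form $\psi(\xi)$ vanishes on any $l$ sections of $L(-\xi)$ that have $n$ distinct common zeros outside $\xi$.

Now choose $r=h^0(L(-\xi))=d-n-g+2$ general points of $C$, and a basis of $H^0(L(-\xi))$ dual to them. Any $l$ members of this basis, repetitions allowed, vanish simultaneously at $r-l$ or more of the chosen points. By (\ref{hyp}) and (\ref{small}),
\[
r-l\ \ge\ (p+1)g-n-p+1\ \ge\ n .
\]
So $\psi(\xi)=0$ for all reduced $\xi$, and $\psi=0$. This proves (\ref{good}).

{\bf Step 3.} The quotient $(V\otimes\O)/U'$ has rank $n-1$. The complex (\ref{EN}) for $U'$, without its last two terms, is therefore a resolution of $W\otimes\O$. Its $(p+1)$-st tensor power $G'_\bullet$ and the complex $G_\bullet$ of \ref{resol} form a resolution of the pair
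\[
(Q_0,Q_0')=\big(M^{\otimes(p+1)},\,W^{\otimes(p+1)}\otimes\O\big),
\]
whose map is induced by $M\subset W\otimes\O$. We break it into short exact sequences of pairs
\[
0\lto(Q_{h+1},Q'_{h+1})\lto(G_h,G_h')\lto(Q_h,Q_h')\lto0 .
\]
The pair in the middle is a sum of direct summands of the pair in (\ref{good}) with $l=p+1+h$, so it is $(h+1)$-good. If the pair on the left is $(h+2)$-good, the two four lemmas show that the pair on the right is $(h+1)$-good. By descending induction on $h$, the pair $(Q_0,Q_0')$ is $1$-good.

In particular $\tau^1$ is injective on $H^1(M^{\otimes(p+1)}\otimes\omega)$. It factors through
\[
H^1(M^{\otimes(p+1)}\otimes\omega)\lto W^{\otimes(p+1)}\otimes H^1(\omega),
\]
so this map is injective too. Passing to alternating parts, we conclude by (\ref{kos}).
\end{proof}

For the converse we evaluate Koszul cycles at $p+1$ points, as in \cite{ELY}, and write down a suitable cycle explicitly.

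\begin{proposition}\label{nonvan}
Let $g\ge2$ and $n\le g$. If $\gon(C)\le n+p$\textup{,} then $K_{p,1}(C_n,\omega;N)\ne0$.
\end{proposition}
\begin{proof}
{\bf Step 1.} Add general points to a reduced fiber of a pencil of minimal degree, so as to get a reduced divisor $D$ of degree $n+p$. Then $h^0(D)=\max(2,n+p-g+1)\le p+1$. Write
\[
D=\xi+x_0+\dotsb+x_p,\qquad D_j=\xi+x_j\in C_n,
\]
with $x_0$ in the chosen fiber. Since $x_0$ is not a base point of $|D|$, evaluation at $x_0$ on $H^0(K)$ is a linear combination of the evaluations at the other points of $D$. Evaluation at $D_j$ on $H^0(\omega)=\wedge^nH^0(K)$ is the wedge product of the evaluations at the points of $D_j$. Therefore
\begin{equation}\label{CB}
\text{a section of }\omega\text{ that vanishes at }D_1,\dotsc,D_p\text{ also vanishes at }D_0 .
\end{equation}

{\bf Step 2.} If $H^1(B(-D))=0$, then $D$ imposes independent conditions on $H^0(B)$. Taking wedge products, we see that $D_0,\dotsc,D_p$ impose independent conditions on $H^0(N_B)$.

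Let $Z$ be a general effective divisor of degree $p+1$. The preceding observation applies to $B=K(Z)$, because $h^0(D-Z)=0$. It applies to $B=L(-Z)$, because $\deg L(-Z-D)\ge2g-1+p(g-2)$. So there are sections
\[
s\in H^0(N_{K(Z)}),\qquad w_0,\dotsc,w_p\in H^0(N_{L(-Z)})
\]
such that $s(D_j)\ne0$ exactly for $j=0$, and $w_i(D_j)\ne0$ exactly for $i=j$. Let $f$ be an equation of $\sum_{z\in Z}X_z$; it vanishes at none of the $D_j$. Put $v_i=fw_i\in W$ and
\[
\gamma=\sum_i(-1)^i\,v_0\wedge\dotsb\widehat{v_i}\dotsb\wedge v_p\otimes w_is\ \in\ \wedge^pW\otimes H^0(\omega\otimes N).
\]
Then $f\gamma$ is the Koszul boundary of $v_0\wedge\dotsb\wedge v_p\otimes s$, so $\gamma$ is a cycle.

{\bf Step 3.} Trivialize all line bundles at the points $D_j$, and define linear forms on $\wedge^pW\otimes H^0(\omega\otimes N)$ by
\[
\beta_j=(-1)^j\,\ev_{D_0}\wedge\dotsb\widehat{\ev_{D_j}}\dotsb\wedge\ev_{D_p}\otimes\ev_{D_j}.
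\]
By Laplace expansion, $\beta_j$ takes the value $\det(u_a(D_b))\cdot\eta(D_j)$ on the boundary of $u_0\wedge\dotsb\wedge u_p\otimes\eta$. Hence on any boundary, $(\beta_0,\dotsc,\beta_p)$ is the vector of values of a section of $\omega$ at $D_0,\dotsc,D_p$. On the other hand, $\beta_j(\gamma)\ne0$ exactly for $j=0$. By (\ref{CB}), $\gamma$ is not a boundary.
\end{proof}

\end{document}
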